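\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\GQ}{G_{\Q}}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}

\title{Galois Orbits of Dessins and Isomorphism Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We encode graphs and linear codes in dessins d'enfants of polynomial size, so that isomorphism becomes Galois conjugacy. A complete system of Galois invariants computable in polynomial time would therefore solve graph isomorphism in polynomial time, and such a system for regular dessins would solve code equivalence. We also show that it is NP-hard to decide whether a dessin has a real conjugate, and that Galois orbits can be exponentially large in the degree.
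\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
A dessin d'enfant is a pair of permutations generating a transitive group. It is also a cover of $\PP^1$ branched over $\{0,1,\infty\}$, and so $\GQ=\Gal(\Qbar/\Q)$ acts on dessins. A central problem of the subject, going back to Grothendieck's \emph{Esquisse} \cite{Gr}, is to \emph{find combinatorial invariants that distinguish all Galois orbits} \cite{Sch,Wood}.

In principle the orbits can be found by computing equations for the covers \cite{SV}. What is wanted is a way to read them off from the permutations. We make this precise by asking for invariants computable in time polynomial in the degree, as are the passport and the order of the monodromy group. In this form we answer the problem negatively, subject to the hardness of well-studied computational problems.

\begin{Theorem}\label{hard}
The following hold for polynomial-time many-one reductions.
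\begin{itemize}
\item[1.] Graph isomorphism reduces to deciding whether two dessins are Galois conjugate. The dessins may be taken hyperelliptic, with equal passports.
\item[2.] For every prime $p$, equivalence of linear codes over $\F_p$ reduces to deciding whether two regular dessins, given by permutation generators, are Galois conjugate.
\item[3.] It is NP-hard to decide whether a dessin has a real Galois conjugate, or equivalently whether its field of moduli has a real place.
\end{itemize}
\end{Theorem}

The reductions are unconditional. The conclusions one draws from them are conditional, and they differ in strength. Graph isomorphism is not known to be in P, but it is solvable in quasipolynomial time \cite{Babai}. For code equivalence, the algorithms known to us take exponential time in the worst case (see \cite{BCGQ}), and the problem is used as a hardness assumption in cryptography \cite{SS}. Statement~3 exhibits a basic Galois invariant that cannot be computed in polynomial time unless $\mathrm P=\mathrm{NP}$.

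Sections~\ref{dessins} and \ref{maps} fix the setting and construct the covers. Section~\ref{statement} states the result behind Theorem~\ref{hard}, which we call the encoding theorem. Its two parts are proved in Sections~\ref{proofI} and \ref{proofII}. Section~\ref{consequences} deduces Theorem~\ref{hard}, gives an example, and discusses what remains open.

\subsection{The encoding theorem}
We start from a Belyi polynomial $f$ of degree $m$ with monodromy group $S_m$. For $m\equiv5\pmod 6$, the fiber $R=f^{-1}(-2)$ still has the full Galois group $S_m$ over $\Q$. The point $-2$ does not depend on $m$, so this fiber becomes a set of vertices of a dessin at the cost of a factor $3$ in the degree.

The fiber square of $f$, with the diagonal removed, has genus zero. Hence a graph with vertex set $R$ and an even number of edges is the branch locus of a unique double cover of a rational curve. This gives the following. \medskip

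\noindent\emph{Graphs on $m$ labeled vertices, with an even number $\geq6$ of edges, embed in the set of dessins of degree $3m(m-1)$. The group $\GQ$ acts on the image by relabeling the vertices, and every relabeling occurs.}\medskip

\noindent Codes are encoded by abelian covers branched in $R$. There one must also show that no information is lost in passing to the Galois closure.

The same construction gives an unconditional lower bound on the size of Galois orbits.

\begin{Corollary}\label{large}
For every $n\equiv30\pmod{36}$ with $n\geq66$, there is a dessin of degree $n$ whose field of moduli has degree at least $2^{n/6}/n$ over $\Q$.
\end{Corollary}

\subsection{Earlier work}
Many Galois invariants have been constructed. They include monodromy and cartographic groups \cite{JS}, Ellenberg's invariants \cite{Ell}, and Wood's invariants from Belyi-extending maps \cite{Wood}. The recent paper \cite{Sep} tests the known invariants on tabulated passports and determines limitations of each family. Theorem~\ref{hard} is of a different kind, since it applies to all efficiently computable invariants, including any found in the future. We know of no earlier hardness result for Galois conjugacy, and no earlier exponential lower bound for the size of an orbit.

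Several ingredients are classical. Computing Galois groups of trinomials from inertia is standard \cite[\S4.4]{Serre}. Genus zero actions of $S_m$ on pairs are studied in \cite{GS}. Hyperelliptic dessins were used to prove faithfulness of the Galois action in \cite{GG}. The NP-complete problem behind Statement~3 is due to Lubiw \cite{Lubiw}.

\section{Dessins}\label{dessins}

This section recalls the standard dictionary, for which \cite{Sch,SV} are references. We regard $\Qbar$ as a subfield of $\C$.

\subsection{Permutations and covers}
A \emph{dessin} of degree $n$ is a pair $(s_0,s_1)\in S_n^2$ generating a transitive group, taken up to simultaneous conjugation. Equivalently, it is an isomorphism class of pairs $(Y,\beta)$, where $Y$ is a smooth connected projective curve over $\Qbar$ and $\beta:Y\to\PP^1$ is a degree $n$ map unramified outside $\{0,1,\infty\}$. Such a $\beta$ is a \emph{Belyi map}. Its \emph{passport} lists the ramification indices over the three points. As input to an algorithm, a dessin is always given by its permutations.

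The group $\GQ$ acts on the coefficients of $(Y,\beta)$. The \emph{field of moduli} is the fixed field of the stabilizer, so its degree is the size of the orbit. A dessin is \emph{real} if it is fixed by complex conjugation. A \emph{complete system of invariants} is a function on pairs of permutations which takes equal values on two dessins exactly when they are Galois conjugate.

\subsection{Regular dessins}\label{regular}
A dessin is \emph{regular} if $\beta$ is a Galois cover. Write $u$ for the coordinate on the base. Regular dessins correspond bijectively to the finite Galois extensions of $\Qbar(u)$, inside a fixed algebraic closure, that are unramified outside $\{0,1,\infty\}$.

Any pair $(s_0,s_1)\in S_n^2$, transitive or not, specifies a regular dessin, namely the action of $\langle s_0,s_1\rangle$ on itself. We say that this regular dessin is \emph{given by permutation generators}. The orbits of $\langle s_0,s_1\rangle$ on $\{1,\dots,n\}$ are dessins, and the field of the regular dessin is the compositum of their Galois closures.

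In both representations, equality of two dessins can be tested in polynomial time. In the first, one tries the $n$ possible images of a single point. In the second, one compares the orders of $\langle s_0,s_1\rangle$, $\langle s_0',s_1'\rangle$ and $\langle(s_0,s_0'),(s_1,s_1')\rangle$. So the difficulty in Theorem~\ref{hard} comes from the Galois action and not from the representation.

\section{A family of covers}\label{maps}

From now on $m$ is a positive integer with $m\equiv5\pmod6$.

\subsection{A Belyi polynomial}\label{fsec}
Put
\[
f(x)=x^{m-1}\bigl(m-(m-1)x\bigr),\qquad\text{so that}\qquad f'(x)=m(m-1)x^{m-2}(1-x).
\]
Then $f$ is a Belyi map. Its local monodromies at $0$, $1$, $\infty$ are an $(m-1)$-cycle, a transposition and an $m$-cycle, and they generate $S_m$. The product of an $m$-cycle and a transposition is an $(m-1)$-cycle only if the transposition exchanges two neighbors in the cycle. So a triple of these types with product $1$ is unique up to simultaneous conjugation, and can be written down at once.

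\subsection{A full fiber}
Let $R=f^{-1}(-2)$, a set of $m$ nonzero algebraic numbers.

\begin{Lemma}\label{full}
The group $\GQ$ acts on $R$ as the full symmetric group. Complex conjugation fixes exactly one element of $R$.
\end{Lemma}

\begin{proof}
The reciprocals of the elements of $R$ are the roots of
\[
P(z)=2z^m+mz-(m-1).
\]
Since $m$ is odd, $P$ is increasing on the real line. As $P(0)<0<P(1)$, it has exactly one real root, which lies in $(0,1)$. A rational root would have denominator dividing $2$, and $P(1/2)=2^{1-m}+1-m/2<0$. So $P$ has no rational root.

The $2$-adic Newton polygon of $P$ has vertices $(0,v_2(m-1))$, $(1,0)$ and $(m,1)$. Hence over $\Q_2$ the polynomial is the product of a linear factor and an irreducible factor of degree $m-1$. Having no rational root, $P$ is irreducible over $\Q$. A decomposition group at $2$ fixes one root and is transitive on the others, so the Galois group is $2$-transitive.

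Modulo $3$ we have $P\equiv2z^m+2z-1$ and $P'\equiv z^{m-1}-1$. Their only common root is $z=1$. Moreover
\[
P(1+w)=3+3mw+m(m-1)w^2+\cdots,
\]
and $3\nmid m(m-1)$. So exactly two roots reduce to $1$, and they satisfy $v_3(w)=1/2$. The other roots are simple modulo $3$ and lie in an unramified extension of $\Q_3$. Thus inertia at $3$ acts through a transposition. A $2$-transitive group containing a transposition is the full symmetric group.
\end{proof}

\subsection{The map on pairs}\label{pairs}
Consider the curve $f(x)=f(x')$, $x\neq x'$. Substituting $x'=sx$ gives
\[
x=\frac{m}{m-1}\cdot\frac{1-s^{m-1}}{1-s^m},
\]
so its function field over $\Q$ is $\Q(s)$. Exchanging $x$ and $x'$ sends $s$ to $1/s$. The quotient by this involution is the line with coordinate $w=s+1/s$, and $f(x)=\lambda_2(w)$ for some $\lambda_2\in\Q(w)$.

By construction $\lambda_2$ is a Belyi map of degree $\binom m2$, whose monodromy is the action of $S_m$ on $2$-element subsets. For uniform notation put $\lambda_1=f$, and write $w$ for $x$ when discussing it. For $k\in\{1,2\}$ let $\Omega_k=\lambda_k^{-1}(-2)$. We use two facts.
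\begin{itemize}
\item The set $\Omega_k$ does not contain $\infty$, and it is $\GQ$-equivariantly identified with the set of $k$-element subsets of $R$.
\item The monodromy group of $\lambda_k$ is primitive, because $m\geq5$. So $\Qbar(w)/\Qbar(\lambda_k(w))$ has no proper intermediate fields. This extension is not Galois, so it also has no nontrivial automorphisms.
\end{itemize}

\subsection{An auxiliary cubic}\label{cubic}
Put
\[
g(t)=\tfrac14\,t^2(t+3),\qquad\text{so that}\qquad g(t)-1=\tfrac14\,(t-1)(t+2)^2.
\]
This is a Belyi map with monodromy group $S_3$, and it sends $\{0,1,-2,\infty\}$ into $\{0,1,\infty\}$. Hence composition with $g$ turns any cover of the $t$-line branched over these four points into a Belyi map.

\subsection{Cyclic covers}
Let $p$ be a prime, and let $V_k(p)$ be the space of functions $c:\Omega_k\to\F_p$ whose values sum to zero. For $c\in V_k(p)$ put
\[
q_c(w)=\prod_{\alpha\in\Omega_k}(w-\alpha)^{c(\alpha)},
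\]
with exponents taken in $\{0,\dots,p-1\}$. Modulo $p^{\rm th}$ powers, $q_{c+c'}$ equals $q_cq_{c'}$.

For $c\neq0$, let $Y_c$ be the smooth projective model of $y^p=q_c(w)$, and let $\pi_c:Y_c\to\PP^1$ be the map $w$. Since $p$ divides $\deg q_c$, the branch locus of $\pi_c$ is exactly the support of $c$. We obtain a dessin
\[
D(c)=(Y_c,\;g\circ\lambda_k\circ\pi_c)
\]
of degree $3p\binom mk$. The maps $g$ and $\lambda_k$ are defined over $\Q$, so
\begin{equation}\label{equivariant}
\sigma D(c)=D(\sigma c)\quad(\sigma\in\GQ),\qquad\text{where }(\sigma c)(\sigma\alpha)=c(\alpha).
\end{equation}

\subsection{Computing the permutations}
The dessin $D(c)$ can be found without computing any algebraic numbers.

\begin{Lemma}\label{compute}
For each $m$ there is a labeling of $R$ by $\{1,\dots,m\}$ with the following property. Given $c$ in terms of this labeling, permutations for $D(c)$ can be computed in time polynomial in $m$ and $p$.
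\end{Lemma}

\begin{proof}
Let $U=\PP^1(\C)-\{0,1,\infty,-2\}$, with a base point $b$ near $-2$. Fix standard generators $\gamma_0,\gamma_1,\gamma_\infty,\gamma_*$ of $\pi_1(U,b)$ with product $1$, where $\gamma_*$ is a small loop around $-2$. Identify $\lambda_k^{-1}(b)$ with $\Omega_k$ by proximity. Then $\gamma_*$ acts trivially on $\Omega_k$. Label $R$ so that the other three generators act by the explicit triple of \S\ref{fsec}. This gives their action on $\Omega_k$.

We look for functions $a_j:\Omega_k\to\F_p$, for $j\in\{0,1,\infty,*\}$, such that
\begin{itemize}
\item the four permutations $(\alpha,i)\mapsto(\alpha\gamma_j,\,i+a_j(\alpha))$ of $\Omega_k\times\F_p$ have product $1$;
\item for $j\neq*$, the sum of $a_j$ over each cycle of $\gamma_j$ is zero;
\item $a_*=c$.
\end{itemize}
These are linear equations over $\F_p$. A solution defines an $\F_p$-torsor on the $w$-sphere minus $\Omega_k$, with monodromy $c(\alpha)$ around each $\alpha$. The small loops generate the first homology of this punctured sphere, so such a torsor is unique up to isomorphism. The cover $Y_c$ provides one. Hence the system is solvable, and any solution gives the monodromy of $\lambda_k\circ\pi_c$. We find a solution by Gaussian elimination.

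Finally, $g$ identifies $\pi_1(U-\{-3\})$ with a subgroup of index $3$ in $\pi_1(\PP^1(\C)-\{0,1,\infty\})$. The monodromy of $D(c)$ is induced from that of $\lambda_k\circ\pi_c$, viewed as an action of this subgroup. Its generators are therefore given by fixed words in the four permutations above. These words do not depend on $m$, $p$ or $c$.
\end{proof}

\section{The encoding theorem}\label{statement}

\subsection{Subsets and codes}
Let $E\subseteq\Omega_k$ be a nonempty subset of even size. Its indicator function lies in $V_k(2)$, and we write $D(E)$ for the associated dessin. When $k=2$, the set $E$ is the edge set of a graph on $R$.

Let $C\subseteq V_1(p)$ be a nonzero subspace, that is, a linear code with coordinates indexed by $R$. Let $X(C)$ be the regular dessin whose field $F_C$ is the compositum of the Galois closures of the $D(c)$, for $0\neq c\in C$. It suffices to let $c$ run over a basis of $C$. By \S\ref{regular}, the disjoint union of the corresponding $D(c)$ gives permutation generators for $X(C)$ on $3pm\dim C$ points.

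\subsection{Statement}

\begin{Theorem}[The encoding theorem]\label{encoding}
Let $m\equiv5\pmod6$.
\begin{description}
\item[I] For $k\in\{1,2\}$, the map $E\mapsto D(E)$ is injective and $\GQ$-equivariant on the subsets of $\Omega_k$ of even size at least $6$. The dessin $D(E)$ is hyperelliptic of degree $6\binom mk$, and its passport depends only on $m$, $k$ and $|E|$.
\item[II] If $m\geq11$ and $p\nmid m$, the map $C\mapsto X(C)$ is injective and $\GQ$-equivariant on the nonzero subspaces of $V_1(p)$.
\end{description}
Both maps can be computed in time polynomial in $m$ and $p$. In both cases, two images are Galois conjugate if and only if the two encoded objects differ by a permutation of $R$.
\end{Theorem}

Equivariance is \eqref{equivariant}, and computability is Lemma~\ref{compute}. The last sentence follows from I, II and Lemma~\ref{full}. The curve underlying $D(E)$ is a double cover of $\PP^1$ of genus $|E|/2-1\geq2$. Its passport arises from that of $g\circ\lambda_k$ as follows: each of the $|E|$ points of $E$, which have index $2$ over $1$, gives one point of index $4$, and every other point is duplicated. So only the two injectivity statements remain to be proved.

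\section{Proof of I}\label{proofI}

Write $\lambda=\lambda_k$.

\subsection{Rigidity of the base}

\begin{Lemma}\label{rigid}
If an automorphism $\tau$ of $\PP^1$ satisfies $g\circ\lambda\circ\tau=g\circ\lambda$, then $\tau$ is the identity.
\end{Lemma}

\begin{proof}
Put $t=\lambda(w)$ and $t'=\lambda(\tau w)$. Both lie in $\Qbar(w)$, and $g(t)=g(t')$. Suppose $t'\neq t$. Since $g$ has monodromy group $S_3$, the field $\Qbar(t,t')$ is then a quadratic extension of $\Qbar(t)$ inside $\Qbar(w)$. As $\deg\lambda>2$, this contradicts the primitivity noted in \S\ref{pairs}. Hence $t'=t$. So $\tau$ is an automorphism of the cover $\lambda$, and it is trivial by \S\ref{pairs}.
\end{proof}

\subsection{Recovering the subset}
Let $\pi:Y\to\PP^1$ and $\pi':Y'\to\PP^1$ be the double covers branched at $E$ and $E'$. Suppose $\varphi:Y\to Y'$ is an isomorphism from $D(E)$ to $D(E')$, so that
\[
g\circ\lambda\circ\pi'\circ\varphi=g\circ\lambda\circ\pi.
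\]
On a curve of genus at least $2$, a degree two map to $\PP^1$ is unique up to an automorphism of $\PP^1$. So $\pi'\circ\varphi=\tau\circ\pi$ for such an automorphism $\tau$. Then $g\circ\lambda\circ\tau=g\circ\lambda$, and $\tau$ is the identity by Lemma~\ref{rigid}. Thus $\pi$ and $\pi'$ have the same branch locus, and $E=E'$. \qed

\section{Proof of II}\label{proofII}

The field $F_C$ contains $p^{\rm th}$ roots of $q_c$ evaluated at every conjugate of $x$. We must show that these additional radicals create no new codewords.

\subsection{The Galois closure of $g\circ f$}
Let $t_1,t_2,t_3$ be the roots of $g(t)=u$. Let $x_{j,1},\dots,x_{j,m}$ be the roots of $f(x)=t_j$, which we call the $j^{\rm th}$ \emph{block}. Let $L$ be the extension of $\Qbar(u)$ generated by all three blocks. Then
\begin{equation}\label{FC}
F_C=L\bigl(q_c(x_{j,i})^{1/p}\;:\;c\in C,\ 1\leq j\leq3,\ 1\leq i\leq m\bigr).
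\end{equation}

\begin{Lemma}\label{indep}
Every even permutation of the first block is induced by an element of $\Gal(L/\Qbar(u))$ which fixes the other two blocks pointwise.
\end{Lemma}

\begin{proof}
Let $M=\Qbar(t_1,t_2,t_3)$ and $N=\Gal(L/M)$. The splitting field of $f(x)-t_1$ over $\Qbar(t_1)$ has group $S_m$, and $[M:\Qbar(t_1)]=2$. So the image of $N$ on the first block contains $A_m$.

Let $N_j$ be the kernel of the action of $N$ on the $j^{\rm th}$ block. Take a place of $M$ at which $t_1=t_2=0$ and $t_3=-3$. At this place both $M$ and $\Qbar(t_1)$ have ramification index $2$ over $\Qbar(u)$, so $t_1$ is a uniformizer of $M$. An inertia generator in $N$ above this place therefore acts on the first block as an $(m-1)$-cycle. It acts trivially on the third block, because $f$ is unramified over $-3$.

Hence the image of $N_3$ on the first block is nontrivial. It is normalized by $A_m$, so it contains $A_m$. By symmetry the same holds for $N_2$. The commutator group $[N_2,N_3]$ fixes the second and third blocks, and its image on the first contains $[A_m,A_m]=A_m$.
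\end{proof}

\subsection{Detecting a vector by valuations}
For $c\in V_1(p)$, let $[c]_i$ be the class of $q_c(x_{1,i})$ in $L^\times/L^{\times p}$. We write this group additively, so that $[c]_i$ is linear in $c$.

\begin{Lemma}\label{detect}
If $e\in V_1(p)$ satisfies $[e]_i=[e]_{i'}$ for some $i\neq i'$, then $e=0$.
\end{Lemma}

\begin{proof}
The ramification indices of $g\circ f$ over $u=1$ are $1$ and $2$. So its Galois closure $L$ has ramification index $2$ there. Let $v$ be a normalized valuation of $L$ at which $t_1=-2$. Since $g$ also has index $2$ at $-2$, we have $v(t_1+2)=1$.

As $f$ is unramified over $-2$, the elements of the first block take the $m$ distinct values in $R$ at $v$. If $x_{1,i}$ takes the value $\alpha$, then $v(x_{1,i}-\alpha)=1$, and so
\[
v\bigl(q_e(x_{1,i})\bigr)\equiv e(\alpha)\pmod p.
\]
The group $A_m$ is $2$-transitive. By Lemma~\ref{indep}, we can thus choose $v$ so that $(x_{1,i},x_{1,i'})$ takes any prescribed pair of distinct values $(\alpha,\alpha')$. The hypothesis gives $e(\alpha)=e(\alpha')$. So $e$ is constant. Its $m$ values sum to zero and $p\nmid m$, whence $e=0$.
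\end{proof}

\subsection{Recovering the code}
We show that $F_{C'}\subseteq F_C$ implies $C'\subseteq C$, which gives injectivity.

Let $c'\in C'$. By \eqref{FC} and Kummer theory, there are $c_{j,i}\in C$ with
\[
q_{c'}(x_{1,1})\prod_{j,i}q_{c_{j,i}}(x_{j,i})\in L^{\times p}.
\]
Put $d_1=c'+c_{1,1}$, and $d_i=c_{1,i}$ for $i\geq2$. The relation reads
\[
\sum_{i=1}^m[d_i]_i+\rho=0,
\]
where $\rho$ involves only the second and third blocks. Apply the automorphism of Lemma~\ref{indep} inducing $(1\,2)(3\,4)$, and subtract the result from the relation. With $e=d_1-d_2$ and $e'=d_3-d_4$, we get
\[
[e]_1-[e]_2+[e']_3-[e']_4=0.
\]
Now apply the automorphism inducing $(1\,5)(6\,7)$, and subtract again. We get
\[
[e]_1-[e]_5=0.
\]
By Lemma~\ref{detect}, $e=0$. Therefore $c'=c_{1,2}-c_{1,1}$ lies in $C$. \qed

\section{Consequences}\label{consequences}

We now prove the three statements of Theorem~\ref{hard}, and then Corollary~\ref{large}.

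\subsection{Graph isomorphism}\label{GI}
Let $\Gamma$ be a simple graph. Form $\Gamma^+$ from two disjoint copies of $\Gamma$, two disjoint triangles, and the least number of isolated vertices making the total number $m$ of vertices congruent to $5$ modulo $6$. Then $\Gamma^+$ has an even number of edges, at least $6$. Identify its vertices with $R$, so that its edge set is a subset of $\Omega_2$, and write $D(\Gamma^+)$ for the resulting dessin.

Let $\Gamma_1$ and $\Gamma_2$ have the same numbers of vertices and of edges. Counting connected components of each isomorphism type shows that $\Gamma_1\simeq\Gamma_2$ if and only if $\Gamma_1^+\simeq\Gamma_2^+$. By Theorem~\ref{encoding}, this holds if and only if $D(\Gamma_1^+)$ and $D(\Gamma_2^+)$ are Galois conjugate. These two dessins are hyperelliptic and have the same passport. If the numbers of vertices or edges differ, the reduction outputs a fixed non-conjugate pair from \S\ref{sample}. This proves Statement~1.

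The dessin $D(\Gamma^+)$ depends on one graph only. So a complete system of invariants for dessins, computable in polynomial time, would give such a system for graphs. Also, the field of moduli of $D(\Gamma^+)$ has degree exactly $m!/|\Aut(\Gamma^+)|$.

\subsection{Code equivalence}
Two codes in $\F_p^n$ are \emph{equivalent} if they differ by a permutation of the coordinates. We may assume that both have the same dimension $d\geq1$. In terms of $d\times n$ generator matrices, equivalence means that an element of $\mathrm{GL}_d(\F_p)$ carries one multiset of columns to the other.

Repeat each column $p$ times. Then append zero columns until the length is the least possible $m\geq11$ with $m\equiv5\pmod6$ and $p\nmid m$. By the description in terms of columns, this preserves both equivalence and inequivalence. Every word of the new codes has coordinate sum zero, so the new codes are subspaces $C_1,C_2$ of $V_1(p)$. By Theorem~\ref{encoding}, the original codes are equivalent if and only if $X(C_1)$ and $X(C_2)$ are Galois conjugate. This proves Statement~2, with running time polynomial in $n$ and $p$.

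One often allows the coordinates to be rescaled as well. That version reduces to the one above by replacing each column with all its nonzero multiples \cite{SS}.

\subsection{Real conjugates}
We use the following theorem of Lubiw \cite{Lubiw}: \emph{it is NP-complete to decide whether a graph has an automorphism of order two with no fixed vertex.}

Let $H$ be an instance. We may assume that its number $n$ of vertices is even. We may also assume that its number of edges is even. Indeed, adding a disjoint edge does not change the answer, since every component consisting of a single edge can be flipped on its own.

Let $\ell$ be the least integer with $\ell>\max(n,6)$ and $m=n+\ell\equiv5\pmod6$. Then $\ell$ is odd. Let $\Gamma$ be the disjoint union of $H$ and a path on $\ell$ vertices. Its edge set $E\subseteq\Omega_2$ has even size at least $6$.

Every automorphism of $\Gamma$ preserves the path, which is the largest component. On the path it fixes either all the vertices or exactly one. Hence $H$ is a positive instance if and only if $\Aut(\Gamma)$ contains an involution with exactly one fixed point.

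By Lemma~\ref{full}, complex conjugation acts on $R$ as such an involution $\kappa$, and all such involutions are conjugate in $S_m$. By Theorem~\ref{encoding}, the Galois conjugates of $D(E)$ are the dessins $D(hE)$ with $h\in S_m$. Moreover $D(hE)$ is real exactly when $\kappa hE=hE$, that is, when $h^{-1}\kappa h\in\Aut(\Gamma)$. So $D(E)$ has a real conjugate if and only if $H$ is a positive instance. This proves Statement~3.

When $D(hE)$ is real, its defining equation has real coefficients. So it is also NP-hard to decide whether some conjugate of a dessin has a model over $\mathbb R$.

\subsection{Large orbits}
Let $n=6m$ with $m\equiv5\pmod6$ and $m\geq11$. One of the numbers $(m\pm1)/2$ is even. Call it $j$, and note that $j\geq6$. By Theorem~\ref{encoding} with $k=1$, the dessins $D(E)$ with $E\subseteq R$ and $|E|=j$ have degree $n$ and form a single Galois orbit. Its size is
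\[
\binom mj\geq\frac{2^m}{m+1}\geq\frac{2^{n/6}}{n}.
\]
This proves Corollary~\ref{large}.

\subsection{An example}\label{sample}
Take $m=5$, so that $P(z)=2z^5+5z-4$. The $210$ graphs with six edges on five labeled vertices give $210$ distinct dessins of degree $60$ and genus $2$, all with the same passport. They fall into six Galois orbits, which we list by the complementary graph.
\[
\begin{array}{l|c|c}
\text{Complement} & |\Aut| & \text{Size of orbit}\\
\hline
\text{star with four edges} & 24 & 5\\
\text{triangle and a disjoint edge} & 12 & 10\\
\text{square and an isolated vertex} & 8 & 15\\
\text{path with four edges} & 2 & 60\\
\text{tree with a vertex of degree three} & 2 & 60\\
\text{triangle with a pendant edge, and an isolated vertex} & 2 & 60
\end{array}
\]

\subsection{Concluding discussion}
Theorem~\ref{hard} does not rule out polynomial-time complete invariants unconditionally, and it does not show that Galois conjugacy itself is NP-hard. The instances in \S\ref{GI} are exactly as hard as graph isomorphism. So for dessins written out in full, our results leave room for complete invariants computable in quasipolynomial time. The stronger evidence from code equivalence applies to regular dessins given by generators.

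Our dessins also have unbounded genus, because the encoded object sits in the branch locus of a cyclic cover. Whether Galois conjugacy is already as hard as graph isomorphism for plane trees remains open.

\begin{thebibliography}{99}

\bibitem{Babai} L.~Babai, \emph{Graph isomorphism in quasipolynomial time}, Proc.\ 48th ACM Symposium on Theory of Computing (2016), 684--697.

\bibitem{BCGQ} L.~Babai, P.~Codenotti, J.~A.~Grochow and Y.~Qiao, \emph{Code equivalence and group isomorphism}, Proc.\ 22nd ACM--SIAM Symposium on Discrete Algorithms (2011), 1395--1408.

\bibitem{Ell} J.~S.~Ellenberg, \emph{Galois invariants of dessins d'enfants}, in: Arithmetic Fundamental Groups and Noncommutative Algebra, Proc.\ Sympos.\ Pure Math.\ 70 (2002), 27--42.

\bibitem{GG} E.~Girondo and G.~Gonz\'alez-Diez, \emph{A note on the action of the absolute Galois group on dessins}, Bull.\ London Math.\ Soc.\ 39 (2007), 721--723.

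\bibitem{Gr} A.~Grothendieck, \emph{Esquisse d'un programme}, in: Geometric Galois Actions 1, London Math.\ Soc.\ Lecture Note Ser.\ 242 (1997).

\bibitem{GS} R.~M.~Guralnick and J.~Shareshian, \emph{Symmetric and alternating groups as monodromy groups of Riemann surfaces I}, Mem.\ Amer.\ Math.\ Soc.\ 189 (2007).

\bibitem{JS} G.~A.~Jones and M.~Streit, \emph{Galois groups, monodromy groups and cartographic groups}, in: Geometric Galois Actions 2, London Math.\ Soc.\ Lecture Note Ser.\ 243 (1997), 25--65.

\bibitem{Lubiw} A.~Lubiw, \emph{Some NP-complete problems similar to graph isomorphism}, SIAM J.\ Comput.\ 10 (1981), 11--21.

\bibitem{Sch} L.~Schneps (ed.), \emph{The Grothendieck Theory of Dessins d'Enfants}, London Math.\ Soc.\ Lecture Note Ser.\ 200 (1994).

\bibitem{SS} N.~Sendrier and D.~E.~Simos, \emph{The hardness of code equivalence over $\F_q$ and its application to code-based cryptography}, in: Post-Quantum Cryptography 2013, Lecture Notes in Comput.\ Sci.\ 7932, 203--216.

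\bibitem{Sep} \emph{Separating Galois orbits of dessins d'enfants}, preprint, arXiv:2612.40229.

\bibitem{Serre} J.-P.~Serre, \emph{Topics in Galois Theory}, Jones and Bartlett, 1992.

\bibitem{SV} J.~Sijsling and J.~Voight, \emph{On computing Belyi maps}, Publ.\ Math.\ Besan\c con (2014), no.~1, 73--131; arXiv:1311.2529.

\bibitem{Wood} M.~M.~Wood, \emph{Belyi-extending maps and the Galois action on dessins d'enfants}, Publ.\ Res.\ Inst.\ Math.\ Sci.\ 42 (2006), 721--737.

\end{thebibliography}

\end{document}
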